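# Chebyshev nodes asymptotically minimize the integral of the Lebesgue function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Erdős that the Chebyshev nodes minimize the integral of the Lebesgue function of Lagrange interpolation, up to an error $o(1)$. We also find the minimum, including its constant term, on every subinterval and for every piecewise Hölder weight.

## 1. Introduction

Let $X=\{x_1,\dots,x_n\}$ consist of distinct points of $[-1,1]$. Let $\omega$ be a nonzero real multiple of $\prod_k(x-x_k)$, and put
$$\ell_k(x)=\frac{\omega(x)}{\omega'(x_k)(x-x_k)},\qquad \lambda(x)=\sum_{k=1}^n|\ell_k(x)|,\qquad \Lambda=\int_{-1}^1\lambda(x)\,dx .$$
Define
$$S(R)=\frac2\pi\int_0^R\frac{|\sin u|}{u}\,du,\qquad \kappa=\lim_{R\to\infty}\Big(S(R)-\frac4{\pi^2}\log R\Big)=0.708509\ldots$$

### Previous results

For the zeros of the Chebyshev polynomial $T_n$, Brutman, Gopengauz and Toledano [1] proved that $\Lambda=\frac8{\pi^2}\log n+1.417018\ldots+o(1)$. The constant equals $2\kappa$ (see Proposition 8). Erdős [4] conjectured in 1968 that these nodes are asymptotically optimal. In the form recorded in [8, (1.23)], the conjecture states that
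$$\Lambda\ge\frac8{\pi^2}\log n+2\kappa-o(1)\quad\text{for all }X.$$

For a fixed interval $I\subset[-1,1]$, Erdős and Szabados [5] proved $\int_I\lambda\ge c|I|\log n$ for large $n$; see also [6]. The best previous bound is due to Tao [8] (2026), who obtained the leading term:
$$\int_I\lambda\ge\frac{4|I|}{\pi^2}\log n-o(\log n).$$
Erdős's related question about $\int\sum_k\ell_k^2$ was recently settled by Yi, Gill and Bu [9].

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $n\ge2$ and all $X$,
$$\Lambda\ \ge\ \frac8{\pi^2}\log n+2\kappa-Cn^{-2/5}\log^2n .$$
In particular, Erdős's conjecture is true.

Call $w:[-1,1]\to[0,\infty)$ *piecewise Hölder* if there are finitely many breakpoints, including $\pm1$, and an $\alpha\in(0,1]$ such that $|w(x)-w(y)|\le C|x-y|^\alpha$ on each open interval between consecutive breakpoints. Then
$$D(w)=\int_{-1}^1\!\int_{-1}^1\frac{\big(\sqrt{w(x)}-\sqrt{w(y)}\big)^2}{|x-y|}\,dx\,dy<\infty .$$

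**Theorem 2.** For every piecewise Hölder weight $w$,
$$\inf_{|X|=n}\int_{-1}^1w\lambda=\Big(\frac4{\pi^2}\log n+\kappa\Big)\int_{-1}^1w-\frac{D(w)}{\pi^2}+o(1).$$
The Chebyshev nodes attain this value up to $o(1)$ if and only if $w$ is constant almost everywhere.

For $w=\mathbf 1_{[a,b]}$ this replaces Tao's $o(\log n)$ by the exact constant:
$$\inf_{|X|=n}\int_a^b\lambda=(b-a)\Big(\frac4{\pi^2}\log n+\kappa\Big)-\frac2{\pi^2}\int_a^b\log\frac{1-x^2}{(x-a)(b-x)}\,dx+o(1).$$

### Method and credits

Dette and Studden [3] found limit distributions of zeros without any asymptotic formula for the polynomials. They encode the uniform distribution on the zeros by a recurrence, and use the fact that a given moment depends on only a few recurrence coefficients. Constant coefficients give the semicircle law.

Lemma 3 gives a similar property of moments for arbitrary nodes, where their explicit coefficients are unavailable. If one gives up symmetry, every node set is the spectrum of a recurrence with constant coefficients except at the last step (the colleague matrix of [7]). This splits the counting measure of the nodes into $n$ signed measures whose low moments do not depend on the nodes. Summing these moments gives an interval version of the classical Marcinkiewicz–Berman averaging identity (see [2, Ch. 6]). That identity controls the part of $\ell_k$ near $x_k$.

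For the remaining part we use Tao's idea [8] of bounding $\int|\omega|$ and $\sum1/|\omega'(x_k)|$ separately, together with the square-wave test function from that paper. We prove a Poisson-kernel form of these bounds and then symmetrize, in the spirit of [5]. Lemma 7 is a variant of Tao's observation that $\omega$ is locally of exponential type.

## 2. Moments of an arbitrary node distribution

Write $x_k=\cos\theta_k$ with $\theta_k\in[0,\pi]$, and set $f_k(\theta)=\sin\theta\,\ell_k(\cos\theta)$. Then
$$\Lambda=\sum_k\int_0^\pi|f_k|,$$
and $\Lambda\ge2$ because $\lambda\ge1$.

The polynomials $u_j(\cos\theta)=\sin j\theta/\sin\theta$ have degree $j-1$. They are orthonormal for the semicircle law $d\sigma=\frac2\pi\sqrt{1-x^2}\,dx$, whose inner product we denote by $\langle\cdot,\cdot\rangle$. Define
$$\nu_j=\sum_k\langle\ell_k,u_j\rangle\,u_j(x_k)\,\delta_{x_k}\qquad(1\le j\le n).$$
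Since $\ell_k(x_k)=1$, we have $\sum_j\nu_j=\sum_k\delta_{x_k}$.

**Lemma 3.** If $p$ is a polynomial of degree at most $n-j$, then $\int p\,d\nu_j=\int p\,u_j^2\,d\sigma$.

*Proof.* Let $J$ be multiplication by $x$ modulo $\omega$, acting on polynomials of degree less than $n$. Then $J\ell_k=x_k\ell_k$. Since $u_j=\sum_ku_j(x_k)\ell_k$, it follows that $\int p\,d\nu_j=\langle p(J)u_j,u_j\rangle$.

For $i<n$ we have $Ju_i=xu_i=\frac12(u_{i-1}+u_{i+1})$, where $u_0=0$. Only $Ju_n$ depends on the nodes, and it is not used in the first $n-j$ steps starting from $u_j$. Hence $p(J)u_j=pu_j$. ∎

**Lemma 4.** Let $s$ be an odd real trigonometric polynomial of degree at most $M$, where $M\ge1$, with $|s|\le1$. Put $\beta=\frac1\pi\int_0^\pi s(\theta)\sin\theta\,d\theta$. Then, for $|t|\le\pi$,
$$G(t):=\frac12\sum_ks(\theta_k)\big[f_k(\theta_k+t)+f_k(\theta_k-t)\big]=\beta\,\frac{\sin nt}{t}+O(M\Lambda),$$
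with an absolute implied constant.

*Proof.* Write $s(\theta)\sin\theta=p(\cos\theta)$, so that $\deg p\le M+1$. Since $f_k(\theta)=\sum_j\langle\ell_k,u_j\rangle\sin j\theta$, we have $G(t)=\sum_{j=1}^n\beta_j\cos jt$, where
$$\beta_j=\int p\,d\nu_j=\sum_ks(\theta_k)\sin(j\theta_k)\,\frac2\pi\int_0^\pi f_k(\theta)\sin j\theta\,d\theta .$$
Thus $|\beta_j|\le\Lambda$ for every $j$. For $M<j<n-M$, Lemma 3 gives
$$\beta_j=\frac1\pi\int_0^\pi p(\cos\theta)(1-\cos2j\theta)\,d\theta=\beta .$$
Finally, $\sum_{j=1}^n\cos jt=\sin(nt)/t+O(1)$ on $[-\pi,\pi]$. ∎

We will integrate such kernels against the cutoff
$$\chi_\delta(t)=1-\frac{|t|}{\sqrt{t^2+\delta^2}}=\int_{|t|/\delta}^\infty\frac{dv}{(1+v^2)^{3/2}},\qquad \int_{\mathbb R}\chi_\delta=2\delta .$$
For $N\delta\ge2$,
$$\int_{\mathbb R}\chi_\delta(t)\frac{|\sin Nt|}{\pi|t|}\,dt=\frac4{\pi^2}\log\frac{N\delta}2+\kappa+O\Big(\frac{\log (N\delta)}{N\delta}\Big).\tag{1}$$
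Indeed, by Fubini the left side is $\int_0^\infty S(N\delta v)(1+v^2)^{-3/2}dv$. Since $|\sin u|-2/\pi$ has a bounded primitive,
$$S(R)=\frac4{\pi^2}\log R+\kappa+O\big(\log(1+1/R)\big)\qquad(R>0).$$
Now (1) follows from $\int_0^\infty(1+v^2)^{-3/2}\log v\,dv=-\log2$.

## 3. Proof of Theorem 1

We may assume that $n$ is large and that $\Lambda\le2\log n$. Set
$$M=\lfloor n^{1/5}\rfloor,\qquad\delta=n^{-3/5},\qquad h=\frac{\log n}n,\qquad q(t)=\Big(\frac{1-\cos t}{\cosh\delta-\cos t}\Big)^{1/2}.$$
Split $\Lambda=\mathcal N+\mathcal F$ into a near part and a far part, where
$$\mathcal F=\sum_k\int_0^\pi|f_k(\theta)|\,q(\theta-\theta_k)\,q(\theta+\theta_k)\,d\theta .$$

### 3.1. The near part

Put $\chi=1-q$. We have $q=(1+r^2)^{-1/2}$ with $r=\sinh(\delta/2)/|\sin(t/2)|$, so $0\le\chi\le r$. For $|t|\le\pi$, the ratio of $r$ to $\delta/|t|$ lies in $[1,2]$ and equals $1+O(\delta^2+t^2)$. Also $|dq/d\log r|\le\min(1,r^2)$. Hence
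$$\chi(t)=\chi_\delta(t)+O(\delta^2)\qquad(|t|\le\pi).\tag{2}$$

Let $s$ be the convolution of $\operatorname{sgn}\sin\theta$ with a Jackson kernel. This kernel is an even nonnegative trigonometric polynomial of degree at most $M$, with mass $1$ and second moment $O(M^{-2})$. Then $s$ is odd, $|s|\le1$, and $\beta=\frac2\pi+O(M^{-2})$. Lemma 4, (1) and (2) give
$$\int_{-\pi}^\pi\chi|G|\ge\frac8{\pi^2}\log\frac{n\delta}2+2\kappa-O(n^{-2/5}\log n).$$
On the other hand, $\chi$ and $|f_k|$ are even, so
$$\int_{-\pi}^\pi\chi|G|\le\sum_k|s(\theta_k)|\int_0^\pi|f_k(\theta)|\big[\chi(\theta-\theta_k)+\chi(\theta+\theta_k)\big]d\theta .$$

The terms with $\chi(\theta-\theta_k)$ contribute at most $\mathcal N$, since $q\le1$. For the other terms, Bernstein's inequality and $s(0)=s(\pi)=0$ give $|s(\varphi)|\le\frac\pi2M\sin\varphi$ on $[0,\pi]$. Also $\sin\frac{\theta+\varphi}2\ge\frac12\sin\varphi$ for $\theta,\varphi\in[0,\pi]$. Thus $|s(\theta_k)|\chi(\theta+\theta_k)=O(M\delta)$, and these terms contribute $O(M\delta\Lambda)$. Therefore
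$$\mathcal N\ge\frac8{\pi^2}\log\frac{n\delta}2+2\kappa-O(n^{-2/5}\log n).\tag{3}$$

### 3.2. The far part

Let $f(\theta)=\sin\theta\,\omega(\cos\theta)$, and let
$$P_h(t)=\frac1{2\pi}\,\frac{\sinh h}{\cosh h-\cos t}=\frac1{2\pi}\sum_{j\in\mathbb Z}e^{-|j|h}e^{ijt}$$
be the Poisson kernel. On the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ define the even measures
$$dW=|f(\theta)|\,d\theta,\qquad V=\sum_k\frac{\delta_{\theta_k}+\delta_{-\theta_k}}{|\omega'(x_k)|},$$
and put $W_h=P_h*W$ and $V_h=P_h*V$.

**Lemma 5.** For every $\theta$,
$$W_h(\theta)V_h(\theta)\ge\frac2{\pi^2}\,e^{-2h}\big(1-e^{-2(n-1)h}\big)^2\sin^2\theta .$$

*Proof.* Put $\zeta=\theta+ih$ and $m=n+1$. For $j\ge1$ the function $e^{ijmu}f(u)$ has no negative frequencies, so its convolution with $P_h$ at $\theta$ is $e^{ijm\zeta}f(\zeta)$. We use the square wave
$$\operatorname{sgn}\cos v=\frac4\pi\sum_{j\ge1\text{ odd}}\frac{(-1)^{(j-1)/2}}j\cos jv,\tag{4}$$
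whose partial sums are uniformly bounded. For real $\gamma$ we have $|f(u)|\ge f(u)\operatorname{sgn}\cos(mu+\gamma)$, and so
$$W_h(\theta)\ge\frac4\pi\sum_{j\ge1\text{ odd}}\frac{(-1)^{(j-1)/2}}j\operatorname{Re}\big(e^{ij(m\zeta+\gamma)}f(\zeta)\big).$$
Choose $\gamma$ so that $e^{i(m\zeta+\gamma)}f(\zeta)\ge0$. Since $e^{-2mh}\le\frac12$, we obtain
$$W_h(\theta)\ge\frac4\pi e^{-(n+1)h}\big(1-e^{-2(n+1)h}\big)\,|\sin\zeta|\,|\omega(\cos\zeta)|.\tag{5}$$

Next let $c_j=\sum_kT_j(x_k)/\omega'(x_k)$. This is a multiple of a divided difference of order $n-1$, so $c_j=0$ for $0\le j\le n-2$. From
$$1+2\sum_{j\ge1}T_j(x)e^{ij\zeta}=\frac{-i\sin\zeta}{\cos\zeta-x}$$
and the partial fraction expansion of $1/\omega$, we get
$$R:=\sum_{j\ge n-1}c_je^{ij\zeta}=\frac{-i\sin\zeta}{2\,\omega(\cos\zeta)} .$$
Expanding $P_h$ in its Fourier series gives
$$\sum_k\frac{P_h(\theta-\theta_k)e^{-i(n-1)\theta_k}+P_h(\theta+\theta_k)e^{i(n-1)\theta_k}}{\omega'(x_k)}=\frac1\pi\Big(e^{-i(n-1)\zeta}R+\overline{e^{i(n-1)\zeta}R}\Big).$$
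The left side has modulus at most $V_h(\theta)$. Hence
$$V_h(\theta)\ge\frac1{2\pi}e^{(n-1)h}\big(1-e^{-2(n-1)h}\big)\frac{|\sin\zeta|}{|\omega(\cos\zeta)|}.$$
Multiply by (5) and use $|\sin\zeta|\ge|\sin\theta|$. ∎

For $\varepsilon>0$ define
$$K_\varepsilon(\theta,\varphi)=\frac{2\pi}{\sinh\varepsilon}\sqrt{P_\varepsilon(\theta-\varphi)P_\varepsilon(\theta+\varphi)}=\frac1{|\cos(\theta+i\varepsilon)-\cos\varphi|}.$$
This kernel is symmetric, and even in each variable.

**Lemma 6.** We have
$$(P_h\otimes P_h)*K_\varepsilon\le\frac{\sinh(\varepsilon+2h)}{\sinh\varepsilon}K_{\varepsilon+2h},\qquad \int_0^\pi K_\varepsilon(\theta,\varphi)\sin\varphi\,d\varphi=2\log\coth\frac\varepsilon2 .$$

*Proof.* Convolving $P_\varepsilon(\theta\pm\varphi)$ with $P_h$ in both variables gives $P_{\varepsilon+2h}(\theta\pm\varphi)$. The first claim therefore follows from Cauchy–Schwarz. For the second, use the elementary formula
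$$\int_{-1}^1\frac{dy}{|z-y|}=\log\frac{|z-1|+|z+1|+2}{|z-1|+|z+1|-2}$$
at $z=\cos(\theta+i\varepsilon)$, where $|z-1|+|z+1|=2\cosh\varepsilon$. ∎

Since $(1-\cos(\theta-\varphi))(1-\cos(\theta+\varphi))=(\cos\theta-\cos\varphi)^2$, we have $\mathcal F=\frac14\iint_{\mathbb T^2}K_\delta\,dW\,dV$. With $\varepsilon=\delta-2h$, Lemma 6 yields
$$\mathcal F\ge\frac{\sinh\varepsilon}{\sinh\delta}\int_0^\pi\!\!\int_0^\pi K_\varepsilon(\theta,\varphi)\,W_h(\theta)V_h(\varphi)\,d\theta\,d\varphi .$$
By Lemma 5, for $\theta,\varphi\in[0,\pi]$,
$$\frac{W_h(\theta)V_h(\varphi)+W_h(\varphi)V_h(\theta)}2\ge\sqrt{(W_hV_h)(\theta)\,(W_hV_h)(\varphi)}\ge\frac{2-O(h)}{\pi^2}\sin\theta\sin\varphi .$$
The symmetry of $K_\varepsilon$ and Lemma 6 now give
$$\mathcal F\ge\big(1-O(h/\delta)\big)\frac8{\pi^2}\log\coth\frac\varepsilon2\ge\frac8{\pi^2}\log\frac2\delta-O(n^{-2/5}\log^2n).$$
Adding (3) proves Theorem 1. ∎

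## 4. The lower bound in Theorem 2

Where $w$ vanishes, $\lambda$ may be exponentially large, so we localize the preceding argument. Constants may now depend on $w$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$, uniformly in the nodes and in the point $c$ below.

We may assume that $n$ is large and $\int w\lambda\le C\log n$. Normalize $\omega$ by $\sum_k1/|\omega'(x_k)|=1$. Then $|\omega|\le2\lambda$ on $[-1,1]$. The partial fraction expansions of $1/\omega$ and $T_{n-1}/\omega$ give
$$|\omega(z)|\ge|\operatorname{Im}z|\,\max\big(1,|T_{n-1}(z)|\big).\tag{6}$$

Choose new parameters
$$d=(\log n)^{-8/\alpha},\quad L=n^{-0.3},\quad\eta=n^{-0.85},\quad M=n^{0.87},\quad\delta=n^{-0.89},\quad h=n^{-0.91}.$$
Let $E$ be the set of $c\in[-1,1]$ that are at distance at least $2d$ from every breakpoint and satisfy $w(c)\ge d^{\alpha/2}$. Then
$$\int_{[-1,1]\setminus E}\sqrt w=O(\log^{-2}n),\tag{7}$$
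$$w(c)\le(1+n^{-\alpha/4})\,w(x)\qquad(c\in E,\ |x-c|\le L).\tag{8}$$

Fix $c\in E$. On $I=[c-d,c+d]$ we have $w\ge\frac12d^{\alpha/2}$, so $\int_I\lambda\le(\log n)^C$. Let $p$ be $\omega$ or any sum $\sum_k\pm\ell_k$. Nikolskii's inequality $\max_I|p|\le Cn^2|I|^{-1}\int_I|p|$ gives $\max_I|p|\le n^3$. Bernstein's bound for the growth of a polynomial off an interval then gives
$$|p(z)|\le n^3\big(2+2|z-c|/d\big)^n\qquad(z\in\mathbb C).\tag{9}$$
In particular, $\lambda$ obeys the same bound on $\mathbb R$.

**Lemma 7.** There is $N=N(c)$ with
$$(1-n^{-0.1})\frac n{\sqrt{1-c^2}}\le N\le\frac{Cn}d$$
such that
$$\log|\omega(x+iy)|=N|y|+O(\log n)\qquad(|x-c|\le L,\ n^{-3}\le|y|\le\eta).$$
The upper bound in this estimate also holds for $|y|\le n^{-3}$.

*Proof.* By Markov's inequality and Taylor's formula, $|\omega(x+iy)|\le n^3e^{n^2|y|/d}\le2n^3$ for $x\in I$ and $|y|\le n^{-3}$. This proves the last assertion.

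The function $U(z)=\log\big(n^3|\omega(z+in^{-3})|\big)$ is nonnegative in the closed upper half-plane by (6), and is $O(\log n)$ on $I$. As the logarithm of the modulus of a polynomial with no zeros there, it is the Poisson integral of its boundary values. Put
$$N=\frac1\pi\int_{\mathbb R\setminus I}\frac{U(t)}{(t-c)^2}\,dt .$$
By (9), $Nd/2\le U(c+id)\le Cn$. Splitting the Poisson integral into $I$ and its complement gives, for $|x-c|\le L$ and $0\le y\le\eta$,
$$U(x+iy)=O(\log n)+Ny\big(1+O(L/d)\big)=Ny+O(\log n).$$
This is the stated estimate, since $\omega$ is real.

Finally, (6) gives $|\omega(c+i\eta)|\ge\eta\sinh((n-1)g)$, where
$$g=|\operatorname{Im}\arccos(c+i\eta)|=\frac{\eta\,(1+O(\eta/d))}{\sqrt{1-c^2}}.$$
Comparing with the estimate at $c+i\eta$, and using $n\eta=n^{0.15}$, gives the lower bound on $N$. ∎

Let $b(z)=b_c(z)=\exp(-(z-c)^2/\eta^2)$. For real $x$ with $|x-c|>L$ we have $(x-c)^2/\eta^2>n^{1.1}$, and the decay of $b(x)^{1/2}$ dominates both (9) and $e^{N\eta}$. Consequently the integrals of $b\lambda$ and $b|\omega|$ over $|x-c|>L$ are negligible. Together with Lemma 7 and (6), this also gives, for all real $x$ and $z=x+iy$,
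$$|b(z)\omega(z)|\le n^Ce^{N|y|}\,b(x)^{1/2}\qquad(|y|\le\eta),\tag{10}$$
$$|b(z)/\omega(z)|\le n^Ce^{-N\eta}\,b(x)^{1/2}\qquad(|y|=\eta).\tag{11}$$
Let $\Gamma$ be the positively oriented boundary of the strip $|\operatorname{Im}z|<\eta$.

### 4.1. The near part

The local analogue of the function in Lemma 4 is
$$G_c(t)=\sum_kb(x_k)\,(b\ell_k)(x_k+t).$$
With $g_\xi(z)=b(z)e^{i\xi z}$, its Fourier transform is
$$\widehat G_c(\xi)=\int_{\mathbb R}b(x)e^{-i\xi x}\sum_kg_\xi(x_k)\ell_k(x)\,dx .$$
Put $B_0=\int_{\mathbb R}b^2=\eta\sqrt{\pi/2}$ and $B(c)=\int_{\mathbb R}b\lambda\ge B_0$. We estimate $\widehat G_c$ in three ways.

* For $|\xi|\le N-M$, use Hermite's remainder formula
$$g_\xi(x)-\sum_kg_\xi(x_k)\ell_k(x)=\frac{\omega(x)}{2\pi i}\int_\Gamma\frac{g_\xi(z)\,dz}{\omega(z)(z-x)}.$$
By (10) and (11), $\widehat G_c(\xi)=B_0+O(n^Ce^{-M\eta})$.
* For $|\xi|\ge N+M$, move the line of integration to $\operatorname{Im}z=-\eta\operatorname{sgn}\xi$. There $\sum_k|\ell_k(z)|\le|\omega(z)|/\eta$, so (10) gives $|\widehat G_c(\xi)|\le n^Ce^{-(|\xi|-N)\eta}$.
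* For all $\xi$, $|\widehat G_c(\xi)|\le B(c)$.

Since $M\eta=n^{0.02}$, Fourier inversion gives, uniformly in $t$,
$$G_c(t)=B_0\frac{\sin Nt}{\pi t}+O(MB(c)).$$
Integrating $|G_c|$ against $\chi_\delta$ and using (1) and Lemma 7, we obtain
$$\sum_k\int_{\mathbb R}\frac{b_c(x_k)b_c(x)}{B_0}\chi_\delta(x-x_k)|\ell_k(x)|\,dx\ge\frac4{\pi^2}\log\frac{n\delta}{2\sqrt{1-c^2}}+\kappa-O\Big(n^{-0.1}+\frac{M\delta B(c)}{B_0}\Big).$$

Multiply by $w(c)$ and integrate over $c\in E$. The range $|x-c|>L$ is negligible, and elsewhere (8) applies. On the left, use $\int b_c(x_k)b_c(x)\,dc\le B_0$. On the right, use
$$\int_Ew(c)B(c)\,dc\le C\eta\int w\lambda+\text{negligible}=O(B_0\log n)$$
and $M\delta=n^{-0.02}$. By (7), replacing $E$ by $[-1,1]$ in the main term costs $o(1)$. Hence
$$\sum_k\int_{-1}^1w(x)\chi_\delta(x-x_k)|\ell_k(x)|\,dx\ge\int_{-1}^1w(x)\Big(\frac4{\pi^2}\log\frac{n\delta}{2\sqrt{1-x^2}}+\kappa\Big)dx-o(1).\tag{12}$$

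### 4.2. The far part

Now define measures on $\mathbb R$ by
$$dW=\mathbf 1_{[-1,1]}\,w|\omega|\,dx,\qquad V=\sum_k\frac{\delta_{x_k}}{|\omega'(x_k)|}.$$
Let $p_h(t)=h/(\pi(t^2+h^2))$ and $k_\delta(t)=(t^2+\delta^2)^{-1/2}$. The part of $\int w\lambda$ not counted in (12) is
$$\mathcal F_w=\iint k_\delta(x-y)\,dW(x)\,dV(y).$$

Fix $c\in E$ and put $z_0=c+ih$. By Lemma 7, $|\omega(z_0)|e^{-Nh}$ lies between $n^{-C}$ and $n^C$. Also $b(z_0)=b(\bar z_0)\ge1$, and $e^{-Nh}$ is negligible.

For $\xi=N+M$ and $j\ge1$, shifting the contour to $\operatorname{Im}z=\eta$ and using (10) gives
$$\int_{\mathbb R}p_h(x-c)b(x)\omega(x)e^{ij\xi x}dx=b(z_0)\omega(z_0)e^{ij\xi z_0}+O\big(n^Ce^{-(j\xi-N)\eta}\big).$$
The sum of these errors over $j$ is negligible. Apply (4) as in the proof of (5), discard the negligible range $|x-c|>L$, and use $b\le1$ and (8). The result is
$$(p_h*W)(c)\ge\frac4\pi\,w(c)\,|\omega(z_0)|\,e^{-(N+M)h}\big(1-O(n^{-\alpha/4})\big).$$

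For $\xi=N-M$, the integral of $p_h(z-c)b(z)e^{-i\xi z}/\omega(z)$ over $\Gamma$ is negligible by (11). So the sum of its residues,
$$\sum_k\frac{p_h(x_k-c)b(x_k)e^{-i\xi x_k}}{\omega'(x_k)}+\frac{b(z_0)}{2\pi i}\Big(\frac{e^{-i\xi z_0}}{\omega(z_0)}-\frac{e^{-i\xi\bar z_0}}{\omega(\bar z_0)}\Big),$$
is negligible. Therefore
$$(p_h*V)(c)\ge\frac{e^{(N-M)h}}{2\pi|\omega(z_0)|}\big(1-O(n^{-1})\big).$$
Since $Mh=n^{-0.04}$, the two bounds give
$$(p_h*W)(c)\,(p_h*V)(c)\ge\frac2{\pi^2}w(c)\big(1-O(n^{-\alpha/50})\big)\qquad(c\in E).\tag{13}$$

Put $\varepsilon=\delta-2h$. As $k_\varepsilon^2=\pi p_\varepsilon/\varepsilon$, Cauchy–Schwarz gives $p_{2h}*k_\varepsilon\le\sqrt{\delta/\varepsilon}\,k_\delta$. Thus
$$\mathcal F_w\ge\sqrt{\varepsilon/\delta}\iint_{E\times E}k_\varepsilon(x-y)\,(p_h*W)(x)\,(p_h*V)(y)\,dx\,dy .$$
Symmetrize as in §3.2, and apply (13) and $k_\varepsilon\ge k_\delta$. Since $\int_{-2}^2k_\delta=O(\log n)$, (7) allows us to replace $E$ by $[-1,1]$:
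$$\mathcal F_w\ge\frac2{\pi^2}\int_{-1}^1\!\int_{-1}^1k_\delta(x-y)\sqrt{w(x)w(y)}\,dx\,dy-o(1).$$
Now use $2\sqrt{w(x)w(y)}=w(x)+w(y)-\big(\sqrt{w(x)}-\sqrt{w(y)}\big)^2$, the bound $k_\delta(t)\le1/|t|$, and
$$\int_{-1}^1k_\delta(x-y)\,dy=\operatorname{arsinh}\frac{1-x}\delta+\operatorname{arsinh}\frac{1+x}\delta\ge2\log\frac{2\sqrt{1-x^2}}\delta .$$
We obtain
$$\mathcal F_w\ge\frac4{\pi^2}\int_{-1}^1w(x)\log\frac{2\sqrt{1-x^2}}\delta\,dx-\frac{D(w)}{\pi^2}-o(1).$$
Adding (12) proves the lower bound in Theorem 2.

## 5. The upper bound in Theorem 2

For a positive function $v$ on $[-1,1]$ put
$$Q(v)=\int_{-1}^1\!\int_{-1}^1w(x)\Big(\frac{v(y)}{v(x)}-1\Big)\frac{dx\,dy}{|x-y|}.$$

**Proposition 8.** Suppose that $v^{-2}$ is a polynomial that is positive on $[-1,1]$. Then for all large $n$ there are $n$ nodes with
$$\int_{-1}^1w\lambda=\Big(\frac4{\pi^2}\log n+\kappa\Big)\int_{-1}^1w+\frac2{\pi^2}Q(v)+o(1).$$
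For $v=1$ these are the Chebyshev nodes.

*Proof.* By the Fejér–Riesz theorem, $1/v(\cos\theta)=|H(e^{i\theta})|$ for a real polynomial $H$ with $H(0)>0$ and no zeros in the closed unit disc. Write $H(e^{-i\theta})=A(\theta)e^{i\gamma(\theta)}$, where $A>0$ and $\gamma$ are smooth and $\gamma(0)=\gamma(\pi)=0$. For large $n$ take the Bernstein–Szegő polynomial of degree $n$,
$$\omega(\cos\theta)=\operatorname{Re}\big(e^{in\theta}H(e^{-i\theta})\big)=A(\theta)\cos n\psi(\theta),\qquad\psi(\theta)=\theta+\frac{\gamma(\theta)}n .$$
Its zeros $\cos\theta_k$ are given by $n\psi(\theta_k)=t_k:=(k-\frac12)\pi$. Therefore
$$\lambda(\cos\theta)=Z_n(n\psi(\theta))+\frac{|\cos n\psi(\theta)|}n\sum_kR_n(\theta,\theta_k),\tag{14}$$
where
$$Z_n(u)=\sum_{k=1}^n\frac{|\cos u|}{|u-t_k|},\qquad R_n(\theta,\varphi)=\frac{A(\theta)\sin\varphi}{A(\varphi)\psi'(\varphi)|\cos\theta-\cos\varphi|}-\frac1{|\psi(\theta)-\psi(\varphi)|}.$$

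We integrate (14) against $\rho(\theta)=w(\cos\theta)\sin\theta$. If $F$ is bounded, measurable and $\pi$-periodic, splitting into periods shows that $F(n\psi)$ converges weak-$*$ to the mean of $F$. Against $\rho$ the error is $O(n^{-\alpha})$.

*First term.* Summing the harmonic series on each side of $u\in(0,n\pi)$ gives
$$Z_n(u)=\frac{|\cos u|}\pi\log\big(u(n\pi-u)\big)+F(u)+O\Big(\frac1u+\frac1{n\pi-u}\Big),$$
where
$$F(u)=\lim_{R\to\infty}\Big(\sum_{k\in\mathbb Z:\,|u-t_k|<R}\frac{|\cos u|}{|u-t_k|}-\frac2\pi|\cos u|\log R\Big).$$
The limit is uniform. The function $F$ is bounded and $\pi$-periodic, with mean $\lim(S(R)-\frac4{\pi^2}\log R)=\kappa$. So the first term of (14) contributes
$$\int_0^\pi\rho(\theta)\Big(\frac4{\pi^2}\log n+\kappa+\frac2{\pi^2}\log\big(\theta(\pi-\theta)\big)\Big)d\theta+o(1).\tag{15}$$

*Second term.* We have
$$\frac{\sin\varphi}{|\cos\theta-\cos\varphi|}=\frac12\Big|\cot\frac{\theta-\varphi}2-\cot\frac{\theta+\varphi}2\Big|=\frac1{|\theta-\varphi|}+O\Big(\frac1{\sin\theta}\Big).$$
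Hence $|R_n(\theta,\varphi)|\le C/\sin\theta$. For fixed $\theta$, $R_n(\theta,\cdot)$ converges uniformly away from $\varphi=\theta$. So for almost every $\theta$, with $x=\cos\theta$, the Riemann sums $\frac\pi n\sum_kR_n(\theta,\theta_k)$ tend to
$$\int_0^\pi\Big(\frac{A(\theta)\sin\varphi}{A(\varphi)|\cos\theta-\cos\varphi|}-\frac1{|\theta-\varphi|}\Big)d\varphi=\int_{-1}^1\Big(\frac{v(y)}{v(x)}-1\Big)\frac{dy}{|x-y|}-\log\big(\theta(\pi-\theta)\big).$$
To check this equality, delete the range $|\varphi-\theta|<\epsilon$. Then $\sin\varphi/|\cos\theta-\cos\varphi|$ integrates to $-2\log\epsilon+o(1)$, while $1/|\theta-\varphi|$ integrates to $\log(\theta(\pi-\theta))-2\log\epsilon$.

By dominated convergence, the Riemann sums multiplied by $\rho$ converge in $L^1$. Since $|\cos n\psi|$ tends weak-$*$ to $2/\pi$, the second term of (14) contributes
$$\frac2{\pi^2}Q(v)-\frac2{\pi^2}\int_0^\pi\rho(\theta)\log\big(\theta(\pi-\theta)\big)\,d\theta+o(1).$$
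Adding (15) proves the proposition. ∎

It remains to show that $Q(v)$ can be made arbitrarily close to $-\frac12D(w)$ with $v$ as in Proposition 8. Symmetrization gives
$$Q(v)=-\frac12\iint\Big(\frac{w(x)}{v(x)}-\frac{w(y)}{v(y)}\Big)\big(v(x)-v(y)\big)\frac{dx\,dy}{|x-y|}.$$
Take $v_\tau=\sqrt{w+\tau}$. The functions $s\mapsto\sqrt{s^2+\tau}$ and $s\mapsto s^2/\sqrt{s^2+\tau}$ are $2$-Lipschitz on $[0,\infty)$ and tend to $s$ as $\tau\downarrow0$. By dominated convergence, $Q(v_\tau)\to-\frac12D(w)$.

Fix $\tau$, extend $v_\tau$ to $\mathbb R$ by a positive constant, and mollify. The resulting smooth functions $v^{(j)}$ lie between two fixed positive constants and converge to $v_\tau$ almost everywhere. They satisfy $\int|v^{(j)}(x+t)-v^{(j)}(x)|\,dx\le C|t|^\alpha$ for $|t|\le1$, uniformly in $j$. So the region $|x-y|<\epsilon$ contributes $O(\epsilon^\alpha)$ to $Q(v^{(j)})$, and $Q(v^{(j)})\to Q(v_\tau)$.

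Finally, for smooth positive $v$ we can approximate $v^{-2}$ in $C^1[-1,1]$ by positive polynomials, and $Q$ is continuous under this approximation. This proves the upper bound in Theorem 2.

For the Chebyshev nodes $Q(1)=0$, so they exceed the infimum by $D(w)/\pi^2+o(1)$. Since $D(w)=0$ exactly when $w$ is constant almost everywhere, Theorem 2 is proved. ∎

## References

1. L. Brutman, I. Gopengauz, D. Toledano, On the integral of the Lebesgue function induced by interpolation at the Chebyshev nodes, *Acta Math. Hungar.* 90 (2001), 11–28.
2. E. W. Cheney, *Introduction to Approximation Theory*, McGraw-Hill, 1966.
3. H. Dette, W. J. Studden, Some new asymptotic properties for the zeros of Jacobi, Laguerre and Hermite polynomials, Technical Report 93-5, Purdue University (1993); arXiv, June 1994.
4. P. Erdős, Problems and results on the convergence and divergence properties of the Lagrange interpolation polynomials and some extremal problems, *Mathematica (Cluj)* 10(33) (1968), 65–73.
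5. P. Erdős, J. Szabados, On the integral of the Lebesgue function of interpolation, *Acta Math. Acad. Sci. Hungar.* 32 (1978), 191–195.
6. P. Erdős, J. Szabados, P. Vértesi, On the integral of the Lebesgue function of interpolation. II, *Acta Math. Hungar.* 68 (1995), 1–6.
7. I. J. Good, The colleague matrix, a Chebyshev analogue of the companion matrix, *Quart. J. Math.* 12 (1961), 61–68.
8. T. Tao, Local Bernstein theory, and lower bounds for Lebesgue constants, arXiv:2603.21453 (2026).
9. H. Yi, K. Gill, B. Bu, Sharp asymptotics for an extremal problem of Erdős on Lagrange interpolation, arXiv:2612.04889 (2026).
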